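\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{question}[subsection]{Question}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand\E{\mathbb{E}}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\Q{\mathbb{Q}}
\newcommand\eps{\varepsilon}
\newcommand\bfm{\mathbf{m}}
\newcommand\bfd{\mathbf{d}}
\newcommand\bfe{\mathbf{e}}
\newcommand\Err{\mathcal{E}}

\begin{document}

\title{A Szemer\'edi theorem for the prime tuples conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L_m(n)=a_mn+b_m$, $m=1,2,\dots$, be any sequence of distinct primitive linear forms with $a_m\geq 1$ whose coefficients are at most $\exp(m^{o(1)})$ in size. We show that for every $k$ there are infinitely many $n$ for which $\{m: L_m(n)\text{ is prime}\}$ contains a $k$-term arithmetic progression. No algebraic structure or congruence condition is required of the sequence. In a quantitative version, a positive proportion of all progressions of indices give prime $k$-tuples for $N^{1-o(1)}$ values of $n\leq N$, even when the number of forms is only a power of $\log N$.

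The Green--Tao theorem and the recent theorem on geometric progressions in the shifted primes are special cases. Among the new cases are arbitrarily long harmonic progressions in the shifted primes, and a lower bound of the conjectured order for the number of simultaneous prime values of $F(n,m),F(n,m+d),\dots,F(n,m+(k-1)d)$, where $F$ is linear in $n$ and of any degree in $m$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\noindent\textsc{notation}. We fix an integer $k\geq 3$ and put
\[ t:=k2^{k-1}.\]
The letter $p$ denotes a prime, $[H]$ is the set $\{1,\dots,H\}$, and $\E$ denotes an average. When $\E$ has no subscript, the average is over all variables present. Implied constants may depend on $k$ and on the parameters $r,\rho,\alpha$ of Theorem \ref{count}. By $o(1)$ we mean a quantity tending to zero as $N\to\infty$ when these parameters are fixed. Neither notation hides any dependence on the family of linear forms.

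\section{Introduction}

The subject of this paper is the part of the generalised Hardy--Littlewood conjecture which the inverse theory of the Gowers norms leaves open. By a \emph{form} we mean a function $L(n)=an+b$ with $a,b\in\Z$, $a\geq1$ and $(a,b)=1$. Its \emph{height} is $\|L\|:=\max(a,|b|)$. Dickson's prime tuples conjecture \cite{dickson} predicts that finitely many forms are simultaneously prime for infinitely many $n$, unless their product has a fixed prime divisor.

For systems in several variables in which no two linear parts are proportional, the corresponding conjecture is known, with an asymptotic. Green and Tao \cite{gt-linear,gt-mobius} reduced it to the inverse conjecture for the Gowers norms. Green, Tao and Ziegler proved that conjecture for the $U^4$-norm in \cite{gtz4} and in general in \cite{gtz}, and Leng, Sah and Sawhney \cite{lss} obtained quasipolynomial bounds. None of this applies to two or more forms in one variable, whose linear parts are always proportional.

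In one variable, the method of Maynard \cite{maynard} and Tao shows that an admissible list of $H$ forms contains $\gg\log H$ forms which are simultaneously prime infinitely often. The list is arbitrary, but one has little control over which forms are found. In particular, a set of $O(\log H)$ indices need not contain any prescribed pattern.

\begin{question}\label{q}
Let $L_1,L_2,\dots$ be distinct forms. Are there $n,m,d\geq 1$ for which
\begin{equation}\label{tuple} L_m(n),\ L_{m+d}(n),\ \dots,\ L_{m+(k-1)d}(n)\end{equation}
are all prime?
\end{question}

For $L_m(n)=n+m$ this is the theorem of Green and Tao \cite{gt-primes}. Tao and Ziegler \cite{tz-poly} treated polynomial shifts $n+b(m)$. They also showed \cite{tz-narrow} that $d$ may be taken to be at most a power of $\log n$, and Shao \cite{shao} found an explicit exponent. Very recently it was proved in \cite{gp} that the shifted primes $p-1$ contain arbitrarily long geometric progressions, which is a statement of the same kind about the forms $un+1$. See also the work of Richter and Ter\"av\"ainen \cite{rt} on sum-product patterns in the shifted primes.

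In the results on progressions just listed, the forms are all translates, or all dilates, of a single form. Our main result is that no such structure is needed.

\begin{theorem}\label{main}
Let $L_1,L_2,\dots$ be any sequence of distinct forms with $\log\|L_m\|=O(m^{1/8t})$. Then there are infinitely many $n$ such that, for some $m,d\geq1$, the numbers \eqref{tuple} are all prime.
\end{theorem}

\emph{Remark.} One may take, for instance, $L_m(n)=n+p_m$ or $L_m(n)=p_mn+1$, where $p_m$ is the $m$th prime. In such examples the distribution of $L_m$ to small moduli, as $m$ runs through a progression, is unknown.\vspace{11pt}

Theorem \ref{main} follows from a counting result, for which we need two definitions. The first excludes scales affected by a Siegel zero. Write $\vartheta(y;q,a)$ for the sum of $\log p$ over $p\leq y$ with $p\equiv a\pmod q$.

\begin{definition}[Regular scales]\label{regular}
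The pair $(N,T)$ is \emph{regular} if $\log N\leq T\leq\exp(\log^{1/3}N)$ and
\[ \Big|\vartheta(y;q,a)-\frac{y}{\varphi(q)}\Big|\leq\frac{y}{10\varphi(q)}\]
whenever $q\leq T^3$, $(a,q)=1$ and $N/4\leq y\leq 2TN$.
\end{definition}

For fixed $A\geq1$, the pair $(N,\log^AN)$ is regular for all large $N$, by the Siegel--Walfisz theorem. The pair $(N,\exp(\log^{1/3}N))$ is regular for infinitely many $N$, as we show in Appendix \ref{app-regular}.

\begin{definition}[Popular residues]\label{popular}
Let $(L_m)_{m\in I}$ be a finite family of forms. A residue $u$ modulo $p$ is \emph{popular} if $p\mid L_m(u)$ for more than $2|I|/\sqrt p$ indices $m\in I$. Let $s_p$ be the number of popular residues and, given $T$, put
\[ \Theta:=\prod_{p\leq\log T}\Big(1-\frac{s_p}{p}\Big).\]
\end{definition}

A form has at most one root modulo $p$, so $s_p<\sqrt p/2$. Hence $\Theta\geq\exp(-O(\sqrt{\log T}))$ for every family, and this is $N^{-o(1)}$ when $(N,T)$ is regular.

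\begin{theorem}[Counting version]\label{count}
Let $r,\rho\geq1$ be integers and let $\alpha>0$. Suppose that $(N,T)$ is regular, that $N$ is sufficiently large in terms of $k,r,\rho,\alpha$, and that $H^r\geq(\log N)^{t+1}$. Let $I\subseteq[H]^r$ have size at least $\alpha H^r$, and let $(L_m)_{m\in I}$ be distinct forms of height at most $T$. Colour the primes with $\rho$ colours.

Then $I$ contains $\gg H^{2r}$ progressions $m+d,\dots,m+kd$ with $d\neq0$, each having the following property. There are
\[ \gg \frac{\Theta N}{\log^kN}\]
integers $n\in[N]$ for which $L_{m+d}(n),\dots,L_{m+kd}(n)$ are primes of the same colour.
\end{theorem}

We record two consequences. The first is a class of cases of Schinzel's Hypothesis H in three variables, with no restriction on the degrees or on the number of polynomials. The lower bound has the order of magnitude predicted by the Bateman--Horn heuristic.

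\begin{corollary}\label{poly}
Let $a,b\in\Z[x]$ be coprime in $\Q[x]$ and not both constant, and let $a$ have positive leading coefficient. Suppose that $F(n,m):=a(m)n+b(m)$ has no fixed prime divisor. Fix $A\geq t+1$ and put $H:=\lceil\log^AN\rceil$. Then for all large $N$ there are $\gg_F NH^2/\log^kN$ triples $(n,m,d)\in[N]\times[H]^2$ for which
\[ F(n,m),\ F(n,m+d),\ \dots,\ F(n,m+(k-1)d)\]
are all prime.
\end{corollary}

\begin{corollary}\label{shifted}
Let $h\neq0$ be an integer, and colour the primes with finitely many colours. There are infinitely many $k$-tuples of distinct primes $p_1,\dots,p_k$ of one colour such that
\[ \frac1{p_1-h},\ \dots,\ \frac1{p_k-h}\]
is an arithmetic progression. There are also infinitely many such that $p_1-h,\dots,p_k-h$ is a geometric progression with integer ratio.
\end{corollary}

For $h=1$ and one colour, the last sentence is the theorem of \cite{gp}.\vspace{11pt}

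\emph{Remark.} We should be clear about what is not proved. The progressions in Theorem \ref{count} depend on $N$, so we do not obtain Dickson's conjecture for any fixed tuple. Nor do we obtain an asymptotic. For the particular family $n+m$, Shao's exponent $(k-1)2^{k-2}$ is smaller than our $t+1$, and his result covers all relatively dense sets of primes.\vspace{11pt}

\emph{Remark.} Heuristically, a growth condition of the shape $\exp(m^{c_k})$ is the limit of density arguments. For typical $n\leq N$, the indices giving primes should resemble a random subset of $[H]$ of density $1/\log N$. Such a set has dense progression-free subsets unless $H\gg\log^{k-1}N$; compare \cite{tz-narrow}.

\section{An outline of the proof}

We regard $n$ as a random variable and look for progressions in the random set $\{m: L_m(n)\text{ is prime}\}$. Sieve estimates come from the average over $n$. The Cauchy--Schwarz inequality is applied only in the index $m$, where progressions have finite complexity however the forms have been labelled. As in \cite{tz-narrow,shao}, a polylogarithmic range of $m$ suffices for this. We use Gowers-type averages, but not the inverse theorem.

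The difficulty with arbitrary forms lies at the primes $p\leq\log T$. These are normally dealt with by the $W$-trick, which restricts $m$ to a progression on which $L_m$ is constant modulo each small prime. For us the root of $L_m$ modulo $p$ is an arbitrary function of $m$, and there need be no such progression of useful length. The singular series of a typical tuple may also be unbounded.

We therefore keep these primes in the problem. In \S\ref{sec-local} we restrict $n$ to avoid the popular residues. This makes the singular series bounded on average, and it is the source of the factor $\Theta$. The primes are then majorised by a weight
\[ \nu(n,m)=\lambda(n,m)\sigma(n,m),\]
in which $\lambda$ sieves by the primes up to $\log T$ and $\sigma$ sieves by larger ones. Only $\sigma$ is pseudorandom. The weight $\lambda$ need not be close to a constant, or even bounded in $L^2$. What we can show, in \S\ref{sec-maj}, is that its correlations are approximated by those of bounded weights. The rest of the argument has three steps.

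\begin{enumerate}
\item[\emph{Step 1}] (Removing the sieve weight) Any $f$ with $0\leq f\leq\nu$ is close, in a weak norm, to some $g$ with $0\leq g\leq\lambda$.
\item[\emph{Step 2}] (Comparing progression counts) The functions $f$ and $g$ have asymptotically the same count of progressions, although both may be unbounded.
\item[\emph{Step 3}] (The Hales--Jewett argument) When $f$ comes from a suitable colour class of primes, the count for $g$ is $\gg1$.
\end{enumerate}

\emph{Step 1} adapts the dense model theorem of \cite{gt-primes,tz-poly}. We use the duality proof of Gowers \cite{gowers} and of Reingold, Trevisan, Tulsiani and Vadhan \cite{rttv}, with the test functions of Zhao \cite{zhao}. \emph{Step 2} adapts the densification method of Conlon, Fox and Zhao \cite{cfz}. Majorants close to an $L^p$ function, instead of a constant, were studied by Dodos, Kanellopoulos and Karageorgos \cite{dkk}.

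Since $g$ is unbounded, Szemer\'edi's theorem does not give \emph{Step 3} directly. However, $\lambda$ has one advantage over $\nu$: we control its correlations of every order. We may therefore weight a large configuration by $\lambda$ and find a progression inside it. This idea appears in work of Fox and Zhao \cite{fz} and of Tao and Ziegler \cite{tz-multi}. If the large configuration were a long progression, then discarding the unused weights would lose an unbounded factor, which \emph{Step 2} cannot absorb. We avoid this loss by using a grid $[k]^M$ and the density Hales--Jewett theorem. A line in such a grid determines none of the other points, so the unused weights can be averaged away.

\section{Local weights}\label{sec-local}

Until the end of \S\ref{sec-three} we work with the data of Theorem \ref{count}. Choose a prime $P\in(2H,4H]$ and view $I$ as a subset of $G:=(\Z/P\Z)^r$. Then $|I|\gg|G|\geq(\log N)^{t+1}$. A progression in $G$ which lies in $I$ is also a progression in $\Z^r$, because its second differences have coordinates smaller than $P$ in magnitude. Put
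\[ z:=\log T,\qquad W:=\prod_{p\leq z}p,\qquad N_0:=W\lfloor N/2W\rfloor .\]
Thus $\log\log N\leq z\leq\log^{1/3}N$, $W\leq4^z\leq T^2$ and $N_0\sim N/2$.

For $p\leq z$ let $\Omega_p$ be the set of residues which are not popular. Its size $q_p=p-s_p$ is at least $\max(2,p/2)$. From now on $n$ is uniformly distributed on
\[ \Omega:=\{n\in(N_0,2N_0]: n\bmod p\in\Omega_p\text{ for all }p\leq z\}.\]
We have $|\Omega|=\Theta N_0$. The residues $n\bmod p$, for $p\leq z$, are independent and uniform on the sets $\Omega_p$.

For $p\leq z$ define $\lambda_p:\Omega\times G\to\R$ as follows. If $m\in I$ and $L_m$ has a root in $\Omega_p$, set
\[ \lambda_p(n,m):=\frac{q_p}{q_p-1}1_{p\nmid L_m(n)}.\]
In all other cases set $\lambda_p(n,m):=1$. For $1\leq w\leq z$ put
\[ \lambda^{(w)}:=\prod_{p\leq w}\lambda_p,\qquad \lambda:=\lambda^{(z)}.\]
Each $\lambda_p(\cdot,m)$ has mean $1$. If $m\in I$, then $\lambda(n,m)>0$ precisely when $(L_m(n),W)=1$. Since $q_p/(q_p-1)=p/(p-1)+O(p^{-3/2})$, we have
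\begin{equation}\label{sup}
\lambda^{(w)}\ll\log 2w,\qquad \lambda\ll W/\varphi(W)\ll\log z.
\end{equation}

\begin{definition}[Generic systems]
A random tuple $\bfm=(m_1,\dots,m_s)\in G^s$, independent of $n$, is \emph{generic} if its entries are uniformly distributed and pairwise independent.
\end{definition}

Nonzero, pairwise non-proportional linear combinations over $\Z/P\Z$ of independent uniform elements of $G$ form a generic system. We shall use two cases of this. In the first, the combinations involve distinct sets of variables. In the second, they are distinct and some variable has coefficient $1$ in all of them.

For $\bfm\in G^s$ and $A\subseteq[s]$ write
\[ \beta_p(\bfm;A):=\E_n\prod_{i\in A}\lambda_p(n,m_i).\]

\begin{lemma}[Local factors]\label{local}
Let $s\geq1$. There is a constant $C_s$ such that $\beta_p(\bfm;A)\geq1-C_s/p^2$ always holds. Moreover, for each $w\in[1,z]$ there is a function $\Err_w:G^s\to[0,\infty)$ with the following properties.
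\begin{enumerate}
\item For every choice of sets $A_p\subseteq[s]$ we have
\[ \Big|\prod_{w<p\leq z}\beta_p(\bfm;A_p)-1\Big|\leq\Err_w(\bfm).\]
\item If $\bfm$ is generic then $\E_{\bfm}\Err_w(\bfm)^2\ll_sw^{-1/3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that there are $e'$ indices $i\in A$ for which $m_i\in I$ and $L_{m_i}$ has a root in $\Omega_p$, and that these roots take $e\leq e'$ distinct values. Then
\[ \beta_p(\bfm;A)=(1-e/q_p)(1-1/q_p)^{-e'}.\]
For suitable $C_s$ this is within $C_s/p$ of $1$, and within $C_s/p^2$ of $1$ when $e=e'$. It decreases with $e$, which gives the lower bound.

Call $p$ a \emph{collision} for $\bfm$ if there are $i\neq j$ such that $m_i,m_j\in I$ and $L_{m_i},L_{m_j}$ have a common root in $\Omega_p$. Let $\eps_p$ be $C_s/p$ if $p$ is a collision and $C_s/p^2$ otherwise. Then (i) holds with
\[ \Err_w:=\prod_{w<p\leq z}(1+\eps_p)-1.\]
Now let $\bfm$ be generic. No element of $\Omega_p$ is popular, so $p$ is a collision with probability at most $s^2p^{-1/2}$. For some $C=C(s)$ we have $(1+\eps_p)^2\leq(1+C/p^2)(1+x_p)$, where $x_p$ is $C/p$ for a collision and $0$ otherwise. By telescoping and Mertens' estimate,
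\[ \E\prod_{w<p\leq z}(1+x_p)\leq1+\sum_{w<p\leq z}\E x_p\prod_{p'<p}\Big(1+\frac C{p'}\Big)\leq1+O_s\Big(\sum_{p>w}\frac{\log^Cp}{p^{3/2}}\Big).\]
Hence $\E(1+\Err_w)^2\leq1+O_s(w^{-1/3})$. Since $\Err_w^2\leq(1+\Err_w)^2-1$, this proves (ii).
\end{proof}

\emph{Remark.} Collisions at different primes may be strongly correlated. The proof makes no assumption about their joint distribution.

\section{The majorant and its correlations}\label{sec-maj}

Fix a smooth function $\chi:\R\to\R$ supported on $[-1,1]$ with $\chi(0)=1$. Put $c_\chi:=\int_0^\infty\chi'(x)^2\,dx$ and $R:=N^{1/4t}$. For $m\in I$ define
\[ \sigma(n,m):=\frac{\varphi(W)\log R}{c_\chi W}\Big(\sum_{\substack{q\mid L_m(n)\\(q,W)=1}}\mu(q)\chi\Big(\frac{\log q}{\log R}\Big)\Big)^2,\]
and for $m\notin I$ put $\sigma(n,m):=1$. Let $\nu:=\lambda\sigma$. The following estimate is proved in Appendix \ref{app-sieve}.

\begin{lemma}\label{sieve}
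Let $s\leq t$ and $m_1,\dots,m_s\in G$. The average of $\prod_i\sigma(n,m_i)$ over the $n\in(N_0,2N_0]$ in any one class modulo $W$ is $O(\log^tN)$. If the $m_i$ are distinct, it is $1+o(1)$.
\end{lemma}

\begin{proposition}[Correlations]\label{corr}
Fix $s$, let $\bfm\in G^s$ be generic, and let $1\leq w\leq z$. Suppose that each of $F_1,\dots,F_s$ is one of $1,\lambda^{(w)},\lambda,\nu$, and that $\nu$ occurs at most $t$ times. Then
\begin{equation}\label{corr-eq} \E_{\bfm}\E_n\prod_{i=1}^sF_i(n,m_i)\ll_s1.\end{equation}
Replacing every occurrence of $\lambda$ and of $\nu$ by $\lambda^{(w)}$ changes the left-hand side by $O_s(w^{-1/6})+o(1)$.
\end{proposition}

\begin{proof}
The entries of $\bfm$ fail to be distinct with probability at most $s^2/|G|$. By \eqref{sup} and Lemma \ref{sieve}, such tuples contribute
\begin{equation}\label{degenerate} \ll_s(\log N)^{-t-1}(\log z)^s\log^tN=o(1).\end{equation}
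For the other tuples, condition on $n\bmod W$ and apply Lemma \ref{sieve}. This gives
\begin{equation}\label{euler} \E_n\prod_iF_i(n,m_i)=(1+o(1))\prod_{p\leq z}\beta_p(\bfm;A_p)\leq2(1+\Err_1(\bfm)),\end{equation}
where $A_p$ is the set of $i$ for which $F_i$ contains the factor $\lambda_p$. Lemma \ref{local} (ii) now yields \eqref{corr-eq}.

After the replacement, the average over $n$ becomes $\prod_{p\leq w}\beta_p(\bfm;A_p)$. This is at most $1+\Err_1$, by Lemma \ref{local} (i) with empty sets at the primes above $w$. The change is therefore at most $(1+\Err_1)(\Err_w+o(1))$. We conclude by the Cauchy--Schwarz inequality and Lemma \ref{local} (ii).
\end{proof}

Call a function on $\Omega\times G$ \emph{local} if it depends on $n$ only through $n\bmod W$. Write $\langle F,F'\rangle:=\E_{n\in\Omega,m\in G}F(n,m)F'(n,m)$ and $\lambda^*(n,m):=\lambda(n,m)1_I(m)$. For each colour $c$, let $f_c(n,m)$ equal $\nu(n,m)$ if $m\in I$ and $L_m(n)$ is a prime of colour $c$, and let it equal $0$ otherwise.

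\begin{lemma}[Density of the primes]\label{primes}
We have $f_c\ll\log N$. With $\delta_0:=1/(16tc_\chi)$, every nonnegative local function $\Psi$ satisfies
\[ \sum_c\langle f_c,\Psi\rangle\geq\delta_0\langle\lambda^*,\Psi\rangle.\]
\end{lemma}

\begin{proof}
We have $L_m(n)>R$ on $\Omega$. So if $L_m(n)$ is prime, then
\begin{equation}\label{on-primes}\sigma(n,m)=\frac{\varphi(W)\log N}{4tc_\chi W}.\end{equation}
The first claim follows from this and \eqref{sup}.

Fix $m\in I$ and a class $u\bmod W$ on which $\lambda(\cdot,m)>0$, and write $L_m(n)=an+b$. As $n\in(N_0,2N_0]$ runs over this class, $L_m(n)$ runs over the integers in $(aN_0+b,2aN_0+b]$ congruent to $au+b$ modulo $aW$. This is a reduced class, and $aW\leq T^3$. By regularity, the number of primes among these integers is at least
\[ \frac{aN_0}{2\varphi(aW)\log(2TN)}\geq\frac{N_0}{4\varphi(W)\log N}.\]
Their proportion is thus at least $W/(4\varphi(W)\log N)$. By \eqref{on-primes}, the average of $\sum_cf_c(n,m)$ over the class is at least $\delta_0$ times the value of $\lambda(\cdot,m)$ there. Multiply by $\Psi$ and average over $u$ and $m$.
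\end{proof}

\section{Step 1: Removing the sieve weight}

A \emph{basic test function} is a function on $\Omega\times G$ of the form
\[ \phi(n,m)=\Psi(n,m)\,\E_{y\in G^{k-1}:\,y_1+\dots+y_{k-1}=m}\prod_{i=1}^{k-1}u_i(n,y),\]
where $\Psi$ and the $u_i$ take values in $[-1,1]$, $\Psi$ is local, and $u_i$ does not depend on $y_i$. Let $\mathcal D$ be the convex hull of these functions. It is compact and symmetric, and it contains $1$. Put
\[ \|F\|_*:=\max_{\phi\in\mathcal D}\langle F,\phi\rangle.\]

The set $\mathcal D$ is closed under multiplication, by an observation from \cite{zhao}. In the product of two basic test functions, write the second averaging variable as $y+y'$, where $y'_1+\dots+y'_{k-1}=0$. For each fixed $y'$ we obtain a basic test function, with factors $u_i(n,y)u'_i(n,y+y')$.

\begin{lemma}\label{close}
We have $\|\nu-\lambda\|_*=o(1)$.
\end{lemma}

\begin{proof}
Let $\phi$ be a basic test function and put $V:=\Psi\lambda(\sigma-1)$. Applying the Cauchy--Schwarz inequality $k-1$ times removes the $u_i$ and gives
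\[ |\langle\nu-\lambda,\phi\rangle|^{2^{k-1}}\leq\E_{y^0,y^1\in G^{k-1}}\E_n\prod_{\omega\in\{0,1\}^{k-1}}V(n,m_\omega),\qquad m_\omega:=\sum_iy_i^{\omega_i}.\]
The system $(m_\omega)$ is generic. Tuples with a repeated entry contribute $o(1)$, as in \eqref{degenerate}. For the rest, condition on $n\bmod W$, which fixes $\Psi$ and $\lambda$. On expanding the product and using Lemma \ref{sieve}, we see that $\prod_\omega(\sigma(n,m_\omega)-1)$ has conditional mean $o(1)$. These tuples therefore contribute $o(1)\,\E\prod_\omega\lambda(n,m_\omega)$, which is $o(1)$ by \eqref{corr-eq}.
\end{proof}

\begin{proposition}[\emph{Step 1}]\label{model}
If $0\leq f\leq\nu$, then there is a function $g$ with $0\leq g\leq\lambda$ and $\|f-g\|_*=o(1)$.
\end{proposition}

\begin{proof}
Write $\phi_+:=\max(\phi,0)$. By the minimax theorem,
\[ \min_{0\leq g\leq\lambda}\|f-g\|_*=\max_{\phi\in\mathcal D}\big(\langle f,\phi\rangle-\langle\lambda,\phi_+\rangle\big)\leq\max_{\phi\in\mathcal D}\langle\nu-\lambda,\phi_+\rangle.\]
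Given $\eps>0$, approximate $\max(x,0)$ to within $\eps$ on $[-1,1]$ by a polynomial. All powers of $\phi$ lie in $\mathcal D$, so the right-hand side is at most
\[ \eps\,\E(\nu+\lambda)+O_\eps(\|\nu-\lambda\|_*).\]
Here $\E(\nu+\lambda)\ll1$ and $\eps$ is arbitrary, so the claim follows from Lemma \ref{close}.
\end{proof}

\section{Step 2: Comparing progression counts}

For a function $F$ on $\Omega\times G$ write
\[ \Lambda(F):=\E_n\E_{m,d\in G}\prod_{j=1}^kF(n,m+jd).\]

\begin{proposition}[\emph{Step 2}]\label{counting}
Suppose that $0\leq f\leq\nu$, that $0\leq g\leq\lambda$ and that $\|f-g\|_*=o(1)$. Then $\Lambda(f)=\Lambda(g)+o(1)$.
\end{proposition}

For $y\in G^k$ put $\psi_j(y):=\sum_{i=1}^k(j-i)y_i$. When $y$ is uniform, $(\psi_1(y),\dots,\psi_k(y))$ is a uniformly random progression. The combination $\psi_j$ involves every variable except $y_j$. Define
\[ \kappa_j(n,y):=(1+\lambda+\nu)(n,\psi_j(y)),\qquad \kappa_j^{(w)}(n,y):=(1+2\lambda^{(w)})(n,\psi_j(y)).\]
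A \emph{face function of type $j$} is a real function $F_j(n,y)$ which does not depend on $y_j$ and satisfies $|F_j|\leq\kappa_j$. We suppress $n$ from the notation.

\begin{lemma}\label{swap}
Let $l\in[k]$, let $F_j$ be a face function of type $j$ for each $j\neq l$, and put $D:=\E_{y_l}\prod_{j\neq l}F_j$. Then for $1\leq w\leq z$ we have
\[ \big|\E(\kappa_l-\kappa_l^{(w)})D^2\big|^{2^{k-1}}\ll w^{-1/6}+o(1).\]
\end{lemma}

\begin{proof}
Put $V:=\kappa_l-\kappa_l^{(w)}$. Given $S\subseteq[k]$ with $l\in S$, take two independent copies $y_i^0,y_i^1$ of $y_i$ for each $i\in S$. Let $y^\omega$ have coordinates $y_i^{\omega_i}$ for $i\in S$ and $y_i$ for $i\notin S$. A function which does not depend on $y_j$ can be evaluated at $y^\omega$ without specifying $\omega_j$. Define
\[ Q_S:=\E\prod_{\omega\in\{0,1\}^{S\setminus\{l\}}}V(y^\omega)\prod_{j\in S\setminus\{l\}}\ \prod_{\omega\in\{0,1\}^{S\setminus\{j\}}}\kappa_j(y^\omega)\prod_{j\notin S}\ \prod_{\omega\in\{0,1\}^S}F_j(y^\omega).\]
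Thus $Q_{\{l\}}=\E VD^2$.

Let $j\notin S$. The factor $\prod_\omega F_j(y^\omega)$ does not depend on $y_j$, and it is bounded in magnitude by $A:=\prod_{\omega\in\{0,1\}^S}\kappa_j(y^\omega)$. If $B$ is the product of all the other factors, then the Cauchy--Schwarz inequality gives
\[ Q_S^2\leq\E A\cdot\E A(\E_{y_j}B)^2=\E A\cdot Q_{S\cup\{j\}}.\]
By \eqref{corr-eq} we have $\E A\ll1$. After $k-1$ such steps we obtain $|Q_{\{l\}}|^{2^{k-1}}\ll Q_{[k]}$.

The average $Q_{[k]}$ involves the $t$ combinations $\psi_j(y^\omega)$ with $j\in[k]$ and $\omega\in\{0,1\}^{[k]\setminus\{j\}}$. They involve distinct sets of variables, so they form a generic system. Expand $Q_{[k]}$ into $O(1)$ correlations and use Proposition \ref{corr} to replace each $\lambda$ and $\nu$ by $\lambda^{(w)}$. This turns $V$ into $0$, and so $Q_{[k]}\ll w^{-1/6}+o(1)$.
\end{proof}

\begin{lemma}[Densification]\label{densify}
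For every $\eta>0$ there is an $\eta'>0$ such that the following holds when $N$ is large enough in terms of $\eta$. Let $F_1,\dots,F_k$ be face functions of types $1,\dots,k$ with $|\E\prod_jF_j|\geq\eta$, and let $l\in[k]$. Then there is a face function $F_l'$ of type $l$, with $|F'_l|\leq1$, such that $\E F_l'\prod_{j\neq l}F_j\geq\eta'$.
\end{lemma}

\begin{proof}
Let $D$ be as in Lemma \ref{swap}. Then
\[ \eta^2\leq(\E F_lD)^2\leq\E\kappa_l\cdot\E\kappa_lD^2\ll\E\kappa_lD^2.\]
By Lemma \ref{swap} there is a $w_1$, depending on $\eta$ but not on $N$, with $\E\kappa_l^{(w_1)}D^2\gg\eta^2$. As $\kappa_l^{(w_1)}\ll\log2w_1$ by \eqref{sup}, we deduce that $\E D^2\geq\eta_1$ for some $\eta_1=\eta_1(\eta)>0$.

We next truncate $D$. Put
\[ U:=\E_{y_l}\prod_{j\neq l}\kappa_j,\qquad U^{(w)}:=\E_{y_l}\prod_{j\neq l}\kappa_j^{(w)},\]
so that $|D|\leq U$. On expanding the squares below we meet a generic system of length $2(k-1)\leq t$. Proposition \ref{corr} therefore gives
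\[ \E U^2\ll1,\qquad\E(U-U^{(w)})^2\ll w^{-1/6}+o(1).\]
Choose $w_2=w_2(\eta)$ so that $\E U|U-U^{(w_2)}|\leq\eta_1/2$ for large $N$. By \eqref{sup} we have $U^{(w_2)}\leq K$ for some $K=K(\eta)$. Let $D'$ be $D$ truncated to $[-K,K]$. Then $|D-D'|\leq|U-U^{(w_2)}|$, and hence
\[ \E DD'\geq\E D^2-\E U|U-U^{(w_2)}|\geq\eta_1/2.\]
Since $\kappa_l\geq1$, the function $F_l':=D'/K$ is a face function of type $l$. It satisfies the conclusion with $\eta'=\eta_1/2K$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{counting}]
By telescoping, $\Lambda(f)-\Lambda(g)$ is a sum of $k$ averages $\E\prod_iF_i$. In the $j$th of them $F_j=(f-g)(n,\psi_j(y))$, and every other $F_i$ is $f(n,\psi_i(y))$ or $g(n,\psi_i(y))$. These are all face functions.

Fix $\eta>0$ and suppose that the $j$th average has magnitude at least $\eta$. Apply Lemma \ref{densify} to each $l\neq j$ in turn. We obtain functions $F'_l$, bounded by $1$ and independent of $y_l$, with
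\[ \E\,(f-g)(n,\psi_j(y))\prod_{l\neq j}F_l'(n,y)\gg_\eta1.\]
Fix a value of $y_j$ for which this still holds, and take $(j-l)y_l$, $l\neq j$, as new variables. The average becomes $\langle f-g,\phi\rangle$ for a basic test function $\phi$. Thus $\|f-g\|_*\gg_\eta1$, which is false for large $N$.
\end{proof}

\section{Step 3: The Hales--Jewett argument}\label{sec-three}

We use two density theorems. The first is Szemer\'edi's theorem \cite{szemeredi}, in the form given by the averaging argument of Varnavides \cite{varnavides}. It states that if $A\subseteq G$ has density at least $\eps$, and $P$ is large in terms of $k$ and $\eps$, then
\begin{equation}\label{sz}\E_{m,d\in G}\prod_{j=1}^k1_A(m+jd)\gg_\eps1.\end{equation}
A \emph{combinatorial line} in $[k]^M$ is a set $\{a+j1_S:j\in[k]\}$, where $S\subseteq[M]$ is nonempty, $a_i=0$ for $i\in S$, and $a_i\in[k]$ for $i\notin S$. The density Hales--Jewett theorem of Furstenberg and Katznelson \cite{fk} states that if $M$ is large in terms of $k$ and $\eps$, then every subset of $[k]^M$ of density at least $\eps$ contains such a line.

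Put $\delta:=\delta_0/\rho$, and fix such an $M$ for $\eps=\delta/8$. Thus $M=O(1)$. For independent uniform $m\in G$ and $\bfd\in G^M$, define
\[ m_v:=m+v\cdot\bfd\quad(v\in[k]^M),\qquad \Pi:=\prod_{v\in[k]^M}\lambda^*(n,m_v),\qquad\Gamma:=\E\Pi.\]

\begin{lemma}\label{gamma}
We have $\Gamma\gg1$.
\end{lemma}

\begin{proof}
By Lemma \ref{local} with $s=k^M$, there is a $w_0=O(1)$ such that
\[ \prod_{w_0<p\leq z}\beta_p(\bfm;[s])\geq\tfrac12\qquad\text{for all }\bfm\in G^s.\]
Partition $I$ according to the coefficients of $L_m$ modulo $\prod_{p\leq w_0}p$. The largest class $I'$ has density $\gg1$ in $G$.

Suppose that all the $m_v$ lie in $I'$. Then for each $p\leq w_0$ the functions $\lambda_p(\cdot,m_v)$ coincide. They have mean $1$, so $\beta_p\geq1$ by Jensen's inequality. Hence $\E_n\Pi\geq1/2$.

It remains to show that all the $m_v$ lie in $I'$ with probability $\gg1$. By \eqref{sz}, for a proportion $\gg1$ of $d_1\in G$ the set $\bigcap_{j\in[k]}(I'-jd_1)$ has density $\gg1$. Apply the same argument to this set to choose $d_2$, and continue up to $d_M$.
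\end{proof}

\begin{proposition}[\emph{Step 3}]\label{positive}
There is a colour $c$ such that the function $g$ given by Proposition \ref{model} for $f=f_c$ satisfies $\Lambda(g)\gg1$.
\end{proposition}

\begin{proof}
Define a nonnegative local function by
\[ \Phi(n,m):=\E_{v\in[k]^M}\E_{\bfd}\prod_{v'\neq v}\lambda^*(n,m+(v'-v)\cdot\bfd).\]
For any function $\tau$ on $\Omega\times G$, a change of variables gives
\begin{equation}\label{marginal}\langle\tau\lambda^*,\Phi\rangle=\E\,\Pi\bar\tau,\qquad\text{where }\bar\tau:=\E_v\tau(n,m_v).\end{equation}
In particular $\langle\lambda^*,\Phi\rangle=\Gamma$.

Expanding $\langle\lambda,\Phi^2\rangle$ gives correlations along distinct combinations of $m,\bfd,\bfd'$, in all of which $m$ has coefficient $1$. So $\langle\lambda,\Phi^2\rangle\ll1$ by \eqref{corr-eq}. By this and Lemma \ref{gamma}, there is a $K=O(1)$ for which $\Phi':=1_I\min(\Phi,K)$ satisfies
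\[ \langle\lambda^*,\Phi'\rangle\geq\Gamma-K^{-1}\langle\lambda,\Phi^2\rangle\geq\Gamma/2.\]
By Lemma \ref{primes} there is a colour $c$ with $\langle f_c,\Phi'\rangle\geq\delta\Gamma/2$. Let $g$ be given by Proposition \ref{model}, and write $g=\tau\lambda$ with $0\leq\tau\leq1$. Since $\Phi'/K$ is a basic test function, \eqref{marginal} gives
\[ \E\,\Pi\bar\tau\geq\langle g,\Phi'\rangle\geq\delta\Gamma/2-o(1)\geq3\delta\Gamma/8.\]
It follows that $\E\,\Pi1_{\bar\tau\geq\delta/4}\geq\delta\Gamma/8$.

When $\bar\tau\geq\delta/4$, the set of $v$ with $\tau(n,m_v)\geq\delta/8$ has density at least $\delta/8$, and so contains a combinatorial line. There are $O(1)$ lines. Hence there is a fixed line $\mathcal L=\{a+j1_S:j\in[k]\}$ such that
\begin{equation}\label{line}\E\,\Pi1_{\mathcal B}\gg1,\end{equation}
where $\mathcal B$ is the event that $\tau(n,m_v)\geq\delta/8$ for all $v\in\mathcal L$.

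We now remove the weights off the line. Pick $i_0\in S$ and use the independent uniform variables
\[ m':=m+a\cdot\bfd,\qquad d':=1_S\cdot\bfd,\qquad\bfe:=(d_i)_{i\neq i_0}.\]
In these variables
\[ m_v=m'+v_{i_0}d'+b(v)\cdot\bfe,\]
where $b(v)$ is the vector $v-a-v_{i_0}1_S$ with its $i_0$th coordinate, which is zero, deleted. The entries of $b(v)$ are smaller than $k$ in magnitude, and $b(v)=0$ exactly when $v\in\mathcal L$.

Write $\Pi=\Pi_1\Pi_2$, where $\Pi_1$ is the product over $v\in\mathcal L$. Neither $\Pi_1$ nor $\mathcal B$ depends on $\bfe$, so
\[ (\E\,\Pi1_{\mathcal B})^2\leq\E\,\Pi_11_{\mathcal B}\cdot\E\,\Pi_1(\E_{\bfe}\Pi_2)^2.\]
Expand the last square using two copies of $\bfe$. Since $b(v)\neq0$ off the line, all the combinations which occur are distinct, and $m'$ has coefficient $1$ in each. The last factor is therefore $O(1)$, by \eqref{corr-eq}. Together with \eqref{line} this gives $\E\,\Pi_11_{\mathcal B}\gg1$. Finally, $\Lambda(g)\geq(\delta/8)^k\,\E\,\Pi_11_{\mathcal B}$.
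\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
By Propositions \ref{counting} and \ref{positive} there is a colour $c$ with $\Lambda(f_c)\gg1$. In other words $\E_{m,d}Z\gg1$, where
\[ Z(m,d):=\E_n\prod_{j=1}^kf_c(n,m+jd).\]
The terms with $d=0$ contribute $o(1)$, by \eqref{degenerate}. Since $f_c\leq\nu$, the bound \eqref{euler} and Lemma \ref{local} (ii) give $\E_{m,d}Z^21_{d\neq0}\ll1$. By the Cauchy--Schwarz inequality, it follows that $Z(m,d)\gg1$ for $\gg|G|^2$ pairs with $d\neq0$.

Each such pair gives a progression in $I$, because $f_c(n,\cdot)$ is supported on $I$. As $f_c\ll\log N$, the product defining $Z(m,d)$ is nonzero for
\[ \gg|\Omega|/\log^kN\gg\Theta N/\log^kN\]
values of $n\in\Omega\subseteq[N]$.
\end{proof}

\section{Deduction of the remaining results}

Except in the proof of Corollary \ref{poly}, we put $T:=\exp(\log^{1/3}N)$ and let $N$ tend to infinity through values for which $(N,T)$ is regular. Lemma \ref{scales} shows that this is possible. Note that $\Theta N/\log^kN\to\infty$.

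\begin{proof}[Proof of Theorem \ref{main}]
Take $r=\rho=1$, $H=\lceil\log^{t+1}N\rceil$ and $I=[H]$. For $m\leq H$ we have $\log\|L_m\|=O(\log^{1/4}N)$, so the heights are at most $T$ when $N$ is large. Apply Theorem \ref{count}, reversing the progression if $d<0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{poly}]
The ideal generated by $a$ and $b$ in $\Z[x]$ contains a positive integer $D$, and $(a(m),b(m))$ always divides $D$. Since $F$ has no fixed prime divisor, the Chinese remainder theorem gives a class modulo $D$ on which $(a(m),b(m))=1$. For $m\geq m_0(F)$ we have $a(m)\geq1$, and the nonconstant rational function $b/a$ is strictly monotone. Let $I$ be the part of this class in $[m_0,H]$. Then $|I|\gg_FH$, and the $F(\cdot,m)$ with $m\in I$ are distinct forms. Their heights are at most $T:=\log^{A'}N$ for a suitable constant $A'\geq1$, and $(N,T)$ is regular for all large $N$.

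If $p$ is large in terms of $F$, then $a$ and $b$ are linearly independent modulo $p$. For each residue $u$, the polynomial $ua+b$ then has $O_F(1)$ roots modulo $p$. When $p\leq\log T\leq H$, it therefore vanishes at $O_F(H/p)$ elements of $I$. So only $O_F(1)$ primes $p\leq\log T$ have a popular residue, and $\Theta\gg_F1$. Now apply Theorem \ref{count}, again reversing those progressions with $d<0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{shifted}]
For the first claim, take $r=1$ and $H=\lceil\log^{t+1}N\rceil$, and put $y=\log^{1/4}N$. Let $I$ be the set of $m\in[H]$ which are coprime to $h$ and have no prime factor above $y$. By Dickman's theorem \cite[\S7.1]{mv}, if $\log x/\log y\to u$ then the proportion of integers up to $x$ with no prime factor above $y$ tends to a positive limit depending only on $u$. Inclusion-exclusion over the divisors of $h$ then gives $|I|\gg_hH$.

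Let $Q$ be the least common multiple of the elements of $I$. It is coprime to $h$, and $Q\leq H^y\leq T$. Apply Theorem \ref{count} to the forms $L_m(n):=(Q/m)n+h$. The primes $p_j=L_{m+jd}(n)$ satisfy
\[ \frac1{p_j-h}=\frac{m+jd}{Qn}.\]

For the second claim, take $r=7(t+1)$, $H=\lceil\log^{1/7}N\rceil$ and $I=[H]^r$. Fix distinct primes $\ell_1,\dots,\ell_r$ not dividing $h$, and put
\[ a_m:=\ell_1^{m_1}\prod_{i=2}^r\ell_i^{Hm_1+m_i},\qquad L_m(n):=a_mn+h.\]
These are distinct forms, and $\log a_m\ll_hH^2=o(\log T)$. Theorem \ref{count} supplies $\gg H^{2r}$ progressions, of which only $O(H^{2r-1})$ have $d_1=0$. After a reversal we may therefore take $d_1\geq1$. The numbers $p_j-h=a_{m+jd}n$ then form a geometric progression with ratio $\ell_1^{d_1}\prod_{i\geq2}\ell_i^{Hd_1+d_i}$. This is an integer greater than $1$, because $|d_i|<H$.
\end{proof}

\appendix

\section{Correlations of divisor sums}\label{app-sieve}

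Here we prove Lemma \ref{sieve}. The calculation is the smoothed Goldston--Y{\i}ld{\i}r{\i}m argument of \cite[Appendix D]{gt-linear}. We give it in full because we need uniformity in the coefficients of the forms.

Discard any $m_i\notin I$ and write $L_i$ for $L_{m_i}$. Expanding the squares gives a sum over squarefree $d_i,d_i'\leq R$ coprime to $W$, subject to $d_i\mid L_i(n)$ and $d_i'\mid L_i(n)$. These conditions define at most one class modulo the least common multiple of the $d_i$ and $d_i'$. The proportion of our $n$ which satisfy them therefore differs from their density in $\Z$ by $O(W/N_0)$. The resulting total error is $O(R^{2t}W\log^tN/N_0)=o(1)$.

Write $e^x\chi(x)=\int_\R\widehat\chi(\xi)e^{-\mathrm ix\xi}\,d\xi$, where $\widehat\chi$ decays faster than any power. Put
\[ \gamma_i:=\frac{1+\mathrm i\xi_i}{\log R},\qquad\gamma_i':=\frac{1+\mathrm i\xi_i'}{\log R}.\]
Then $\chi(\log d_i/\log R)=\int\widehat\chi(\xi_i)d_i^{-\gamma_i}\,d\xi_i$. By the Chinese remainder theorem, our average is $o(1)$ plus
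\begin{equation}\label{integral}
\Big(\frac{\varphi(W)\log R}{c_\chi W}\Big)^s\int_{\R^{2s}}\prod_{p>z}E_p\ \prod_{i=1}^s\widehat\chi(\xi_i)\widehat\chi(\xi_i')\,d\xi_i\,d\xi_i',
\end{equation}
where
\[ E_p:=\E_{u\in\Z/p\Z}\prod_{i:\,p\mid L_i(u)}(1-p^{-\gamma_i})(1-p^{-\gamma_i'}).\]
The sums and products converge absolutely, since the $\gamma_i$ and $\gamma_i'$ have real part $1/\log R$.

Let $Y:=2+\max_i(|\xi_i|+|\xi_i'|)$. The product defining $E_p$ is empty for all but at most $s$ values of $u$. Hence
\[ |E_p|\leq1+O\Big(\frac1p\min\Big(1,\frac{Y\log p}{\log R}\Big)\Big)\qquad\text{and}\qquad E_p=1+O(p^{-1-1/\log R}).\]
Use the first bound for $p\leq R$ and the second for $p>R$. By Mertens' estimates, $\prod_{p>z}|E_p|\ll Y^{O(1)}$. So \eqref{integral} is $O(\log^tN)$, which is the first assertion of the lemma. The same bound shows that the region $Y>\log^{1/2}R$ contributes $o(1)$ to \eqref{integral}.

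Suppose now that the $m_i$ are distinct and that $Y\leq\log^{1/2}R$. Write $L_i(n)=a_in+b_i$. Distinct forms are not proportional, so
\[ \Delta:=\prod_ia_i\prod_{i<j}|a_ib_j-a_jb_i|\]
is a positive integer, of size $T^{O(1)}$. It has $O(z/\log z)$ prime factors above $z$, and the sum of their reciprocals is $O(1/\log z)=o(1)$. Put
\[ E_p':=\prod_{i=1}^s\frac{(1-p^{-1-\gamma_i})(1-p^{-1-\gamma_i'})}{1-p^{-1-\gamma_i-\gamma_i'}}.\]
If $p\nmid\Delta$, then the $L_i$ have one root each modulo $p$ and these roots are distinct, so $E_p=(1+O(p^{-2}))E_p'$. In any case $E_p=(1+O(p^{-1}))E_p'$. Thus
\[ \prod_{p>z}E_p=(1+o(1))\prod_{p>z}E_p'.\]

If $\operatorname{Re}\gamma>0$ and $|\gamma|\ll\log^{-1/2}R$, then $\zeta(1+\gamma)\sim1/\gamma$ and $|\gamma|\log z=o(1)$. Consequently
\[ \prod_{p>z}(1-p^{-1-\gamma})=(1+o(1))\frac{\gamma W}{\varphi(W)},\]
and so
\[ \prod_{p>z}E_p=(1+o(1))\Big(\frac{W}{\varphi(W)\log R}\Big)^s\prod_{i=1}^s\frac{(1+\mathrm i\xi_i)(1+\mathrm i\xi_i')}{2+\mathrm i\xi_i+\mathrm i\xi_i'}.\]
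Insert this in \eqref{integral}. The decay of $\widehat\chi$ allows us to restore the region $Y>\log^{1/2}R$. Finally, writing $(2+\mathrm i\xi+\mathrm i\xi')^{-1}=\int_0^\infty e^{-(2+\mathrm i\xi+\mathrm i\xi')x}\,dx$, we find that
\[ \iint\widehat\chi(\xi)\widehat\chi(\xi')\frac{(1+\mathrm i\xi)(1+\mathrm i\xi')}{2+\mathrm i\xi+\mathrm i\xi'}\,d\xi\,d\xi'=\int_0^\infty\chi'(x)^2\,dx=c_\chi.\]
Hence \eqref{integral} is $1+o(1)$. \qed

\section{Regular scales}\label{app-regular}

Avoiding an exceptional zero by a choice of scale is a standard device; see for example Maier \cite{maier}. We use two classical facts from \cite[Chapters 14 and 20]{davenport}, in which $c>0$ is an absolute constant.
\begin{enumerate}
\item (Landau--Page) For $Q\geq3$, the $L$-functions of the real primitive characters of conductor at most $Q$ have between them at most one real zero greater than $1-c/\log Q$.
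\item If $q\leq\exp(\sqrt{\log y})$ and $(a,q)=1$, then $\vartheta(y;q,a)=y/\varphi(q)+O(ye^{-c\sqrt{\log y}})$, apart from a possible further term of magnitude $y^\beta/(\beta\varphi(q))$. Here $\beta\in[1/2,1)$ is a real zero of the $L$-function of a real primitive character of conductor dividing $q$.
\end{enumerate}

\begin{lemma}\label{scales}
The pair $(N,\exp(\log^{1/3}N))$ is regular for infinitely many $N$.
\end{lemma}

\begin{proof}
Put $Q(N):=\exp(3\log^{1/3}N)$. Call $N$ \emph{bad} if the $L$-function of some real primitive character of conductor at most $Q(N)$ has a real zero greater than $1-10/\log N$.

Suppose that $N$ is large and not bad, and let $q$ and $y$ be as in Definition \ref{regular}. Then any $\beta$ occurring in (ii) has $y^{\beta-1}/\beta\leq2e^{-9}$. Also $\varphi(q)e^{-c\sqrt{\log y}}=o(1)$. So the pair is regular.

Now let $N_1$ be large and bad, with zero $\beta<1$. Let $N>N_1$ be the least integer with $\beta\leq1-10/\log N$. Then
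\[ \beta>1-\frac{10}{\log(N-1)}>1-\frac c{\log Q(N)}.\]
By (i) there is no larger real zero with conductor at most $Q(N)$, so $N$ is not bad. Hence there are arbitrarily large $N$ which are not bad.
\end{proof}

\end{document}
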